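\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bI}{{\bf I}}
\begin{document}

\title{A conservative, energy stable and exactly balanced Volume of Fluid method for the deformation and break up of liquid patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Volume of Fluid method is constructed for the two-phase Navier--Stokes equations with surface tension, in 2D and 3D. Its only unknowns are volume fractions and staggered velocities. We prove that it conserves mass and momentum and dissipates the total energy, through break up and coalescence, for every mesh, time step and pair of fluids. Well separated round droplets wider than one cell, at rest or in uniform translation, are exact solutions. The reconstruction of a smooth interface is of third order and the surface force of second order. For well resolved droplets, a variant with an explicit force of finite stencil retains these properties, except for the energy law.
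\end{abstract}

\maketitle

When a droplet is torn apart by a stream of gas, kinetic energy is converted into surface energy. A computation of this process is difficult to interpret if the numerical method can itself supply energy, push a droplet along, or stir a fluid that should be at rest. Zaleski, Li and Succi \cite{ZLS} followed 2D liquid patches beyond break up by combining a Volume of Fluid (VOF) method with the momentum conserving surface stress of Ref.~\cite{Lafaurie}. Their method loses a little mass and has no known energy law, and this discrete stress drives spurious currents around a circular droplet. In this Letter we show that the three defects can be removed together without giving up momentum conservation. The results are theorems, and no simulations are reported.

We consider two incompressible fluids in a periodic box of side $L$ in dimension $d=2$ or $3$. The liquid occupies a region $\Omega$ which moves with the flow, and
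\begin{equation}
\partial_t(\rho\bu)+\nabla\cdot(\rho\bu\otimes\bu)
=-\nabla p+\nabla\cdot(\mu{\bf E})
+\nabla\cdot[\sigma(\bI-\bn\otimes\bn)\delta_S],
\qquad \nabla\cdot\bu=0 .
\label{NS}
\end{equation}
Here $E_{ij}=\partial_iu_j+\partial_ju_i$, $\bn$ is the outer normal to $\Omega$, $\delta_S$ is the surface measure on $\partial\Omega$, and $\sigma>0$. The density and viscosity take positive values $\rho_L,\mu_L$ in the liquid and $\rho_G,\mu_G$ in the gas. For a droplet of diameter $D$ in a stream of speed $U$, the Weber number is $We_G=\rho_GU^2D/\sigma$.

Since the topology must be free to change, $\Omega$ may be any set of finite perimeter $S(\Omega)$, and $\partial\Omega$ denotes its reduced boundary. We use the standard compactness, lower semicontinuity, Gauss--Green, slicing and change of variables theorems for such sets \cite{BV}. We also use the isoperimetric theorem: in $\mathbb R^d$, balls are the only sets of least perimeter for their volume.

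Each of the defects has received much attention since 1995. Geometric advection can conserve mass exactly \cite{WY}. Balanced force methods with height functions let a static droplet relax to equilibrium \cite{balanced}, but they do not conserve momentum, and currents return when the droplet is translated \cite{Abadie}. The conflict between balance and conservation is reviewed in Ref.~\cite{Popinet18}. The work closest to ours is that of Abu-Al-Saud, Popinet and Tchelepi \cite{APT}, which builds on Ref.~\cite{PZ}. Their level set method conserves momentum and, in numerical tests, balances a static droplet to machine accuracy. Saini {\it et al.} \cite{Saini} carried it over to VOF. They point out that the mechanism of the balance is unclear, that balance is not always achievable, and that the extension to 3D is not trivial. Energy laws have been obtained for phase fields, level sets and tracked fronts \cite{energy}. We know of no earlier VOF method for which momentum conservation, exact balance and an energy law have been established together.

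Our method uses the staggered MAC grid, with cubic cells $Q_c$ of side $h$ and centers $x_c$, and a time step $\tau$. The volume fractions of a set are $(\Pi\Omega)_c=|\Omega\cap Q_c|/h^d$. The component $u_i$ is stored at the face centers $x_c+he_i/2$. Differences and averages are written
\[
\partial^h_jf(x)=\frac{f(x+he_j/2)-f(x-he_j/2)}{h},\qquad
A_jf(x)=\frac{f(x+he_j/2)+f(x-he_j/2)}{2}.
\]
We set $(\bu,\bv)=h^d\sum_{i,x}u_iv_i$ and call $V$ the space of grid fields with $\sum_i\partial_i^hv_i=0$. Fractions $C$ define the cell density $\rho=\rho_G+(\rho_L-\rho_G)C$ and the face densities $\rho_i=A_i\rho$. The field $\rho\bu$ has components $\rho_iu_i$. The viscous form is the usual one,
\[
a(\bu,\bv)=\frac{h^d}{2}\sum_{i,j,x}\mu\,
(\partial^h_iu_j+\partial^h_ju_i)(\partial^h_iv_j+\partial^h_jv_i),
\]
where $\mu$ is any local average of $\mu_L$ and $\mu_G$ computed from $C$. Summation by parts gives
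\begin{equation}
a(\bv,\bv)\ge\min(\mu_L,\mu_G)\,h^d\sum_{i,j,x}(\partial^h_jv_i)^2,
\qquad\bv\in V.
\label{korn}
\end{equation}

Grid velocities are extended to the whole box by composite B-splines \cite{splines}. If $b_k$ is the centered B-spline of degree $k$, then
\[
\hat v_i(x)=\sum_yv_i(y)\,b_3\Big(\frac{x_i-y_i}{h}\Big)
\prod_{j\ne i}b_2\Big(\frac{x_j-y_j}{h}\Big),
\]
where $y$ runs over the $i$-faces of the periodically extended grid. The field $\hat\bv$ has a Lipschitz gradient, and constants are reproduced. Since $b_k'(r)=b_{k-1}(r+\frac12)-b_{k-1}(r-\frac12)$,
\begin{equation}
\partial_j\hat v_i(x)=\sum_z\partial^h_jv_i(z)\,\beta_{ij}(x-z),
\label{commute}
\end{equation}
where $\beta_{ij}$ is the above product with the degree in direction $j$ lowered by one. All the $\beta_{ii}$ are the same function $\beta$. Thus $\nabla\cdot\hat\bv=0$ for $\bv\in V$, and the flow $\Phi^{\bv}_s$ of $\hat\bv$ is a volume preserving $C^1$ diffeomorphism.

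The surface stress and the surface force of a set $\Omega$ are defined by
\begin{equation}
T_{ij}(z)=\frac{\sigma}{h^d}\int_{\partial\Omega}(\delta_{ij}-n_in_j)\,\beta_{ij}(x-z)\,dS,
\qquad F_i[\Omega]=\sum_j\partial^h_jT_{ij}.
\label{stress}
\end{equation}
As in Refs.~\cite{ZLS,Lafaurie}, no curvature appears, so nothing becomes singular at reconnection. By (\ref{commute}), for every grid field $\bv$,
\begin{equation}
(\bF[\Omega],\bv)=-\sigma\int_{\partial\Omega}(\bI-\bn\otimes\bn):\nabla\hat\bv\,dS .
\label{weakforce}
\end{equation}
For a ball $B$ of radius $R$, the right side is $-\sigma\kappa\int_B\nabla\cdot\hat\bv$ with $\kappa=(d-1)/R$. Hence
\begin{equation}
\bF[B]=\nabla^hp,\qquad p_c=\sigma\kappa h^{-d}\int_B\beta(x-x_c)\,dx .
\label{laplace}
\end{equation}
This pressure is $\sigma\kappa$ deep inside the ball and zero far from it. That composite B-splines turn a pressure jump into a discrete gradient was observed by Gruninger and Griffith for immersed boundaries \cite{GG}.

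In a VOF method the interface must also be recovered from the fractions at every step, and this operation may create surface energy. To prevent it we define
\begin{equation}
S_h(C)=\min\{S(\Omega):\ \Pi\Omega=C\}.
\label{least}
\end{equation}
The minimum is attained for every $C$ with values in $[0,1]$. Indeed, one slab in each cell gives a competitor of finite perimeter, a minimizing sequence has a subsequence converging in $L^1$, and $S$ is lower semicontinuous. Interface length has been used before as a reconstruction criterion, for polygons, in Ref.~\cite{DPIR}. Here the minimum also serves as the discrete surface energy.

A time step from $(C^n,\bu^n)$ has four stages. In the first, we take any minimizer $\Omega^n$ in (\ref{least}) for $C^n$. In the second, we find $\bw\in V$ such that, with $\Omega_s=\Phi^{\bw}_s(\Omega^n)$,
\begin{equation}
(\rho^n(\bw-\bu^n),\bv)+\tau a(\bw,\bv)=\int_0^\tau(\bF[\Omega_s],\bv)\,ds
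\qquad\hbox{for all }\bv\in V.
\label{force}
\end{equation}
The pressure is the multiplier of the constraint $\bw\in V$. The force is averaged along the motion, in the spirit of discrete gradient integrators \cite{MQR}. In the third stage we put $C^{n+1}=\Pi\Omega_\tau$. If $J_j$ is the mass flux of this motion through a $j$-face, averaged over the face and the time step, then
\begin{equation}
\rho^{n+1}-\rho^n+\tau\sum_j\partial^h_jJ_j=0.
\label{mass}
\end{equation}
In the last stage momentum is carried by the same fluxes, as in Refs.~\cite{consistent}. We solve the linear equations
\begin{equation}
\rho_i^{n+1}u_i^{n+1}+\tau\sum_j\partial^h_j\big[(A_iJ_j)(A_ju_i^{n+1})\big]=\rho_i^nw_i .
\label{convect}
\end{equation}
The field $\bu^n$ need not lie in $V$, since (\ref{force}) projects it. We write $\|\bv\|_n^2=(\rho^n\bv,\bv)$ and define the total energy
\[
W^n=\tfrac12\|\bu^n\|_n^2+\sigma S_h(C^n).
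\]
Our first result assumes nothing about the shape or the resolution of the interface.

\medskip
\noindent{\bf Theorem 1.} {\it Let $h$, $\tau$, $\bu^0$ and $0\le C^0\le1$ be arbitrary. Every step has a solution, and every sequence of solutions has the following properties.

(a) The fractions stay in $[0,1]$. The mass of each fluid and the total momentum are constant.

(b) At each step,
\begin{equation}
W^{n+1}+\tau a(\bw,\bw)+\tfrac12\|\bw-\bu^n\|_n^2+\tfrac12\|\bu^{n+1}-\bw\|_n^2\le W^n .
\label{energy}
\end{equation}

(c) As $n\to\infty$, $\bu^n$ tends to the constant velocity $\bar\bU$ of the center of mass. Thus no initial state leads to permanent spurious currents.}

\medskip
{\it Proof.} Let $\bw\in V$, and on $\partial\Omega^n$ put $N_s=(\nabla\Phi_s^{\bw})^{-T}\bn$. The transported interface has normal $\bn_s=N_s/|N_s|$ and surface element $|N_s|\,dS$. Since $\Phi_s^{\bw}$ and its gradient depend continuously on $(s,\bw)$, so does $\bF[\Omega_s]$. From $\dot N_s=-(\nabla\hat\bw)^TN_s$ and $\nabla\cdot\hat\bw=0$ we get
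\[
\frac{d}{ds}|N_s|=|N_s|\,(\bI-\bn_s\otimes\bn_s):\nabla\hat\bw .
\]
Integrating and using (\ref{weakforce}), we find the work of surface tension:
\begin{equation}
\int_0^\tau(\bF[\Omega_s],\bw)\,ds=\sigma S(\Omega^n)-\sigma S(\Omega_\tau).
\label{work}
\end{equation}

Write the left side of (\ref{force}) minus its right side as $(G(\bw),\bv)$. The map $G:V\to V$ is continuous. By (\ref{work}),
\[
(G(\bw),\bw)\ge(\rho^n(\bw-\bu^n),\bw)-\sigma S(\Omega^n),
\]
which is positive on a large sphere. Brouwer's theorem therefore gives a zero of $G$. For any zero, the choice $\bv=\bw$ yields
\begin{equation}
\tfrac12\|\bw\|_n^2+\tfrac12\|\bw-\bu^n\|_n^2+\tau a(\bw,\bw)+\sigma S(\Omega_\tau)
=\tfrac12\|\bu^n\|_n^2+\sigma S(\Omega^n).
\label{e1}
\end{equation}

Next, any grid function $q$ satisfies $(A_jq)\,\partial^h_jq=\frac12\partial^h_j(q^2)$. Two summations by parts, followed by (\ref{mass}) averaged with $A_i$, give
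\[
\tau\sum_{j,x}q\,\partial^h_j[(A_iJ_j)(A_jq)]
=\frac\tau2\sum_{j,x}q^2\,\partial^h_jA_iJ_j
=\frac12\sum_x(\rho_i^n-\rho_i^{n+1})\,q^2 .
\]
The operator on the left of (\ref{convect}) thus has the positive quadratic form $\frac12\sum_x(\rho_i^n+\rho_i^{n+1})q^2$, and is invertible. Multiplying (\ref{convect}) by $u_i^{n+1}$ and summing, we obtain
\begin{equation}
\tfrac12\|\bu^{n+1}\|_{n+1}^2+\tfrac12\|\bu^{n+1}-\bw\|_n^2=\tfrac12\|\bw\|_n^2 .
\label{e2}
\end{equation}
The set $\Omega_\tau$ competes in (\ref{least}) for $C^{n+1}$, so $S_h(C^{n+1})\le S(\Omega_\tau)$. Together with (\ref{e1}) and (\ref{e2}), this proves (b).

The numbers $C^{n+1}$ are the fractions of a set with the same volume as $\Omega^n$, which gives the bounds and the conservation of mass. A constant $\bv$ in (\ref{force}) shows that the second stage conserves momentum. Summing (\ref{convect}) over the grid shows that the last stage does. This proves (a).

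Finally, by (b), $a(\bw,\bw)$ and $\|\bw-\bu^n\|_n^2$ are summable over $n$. By (\ref{korn}) all the differences $\partial^h_ju_i^n$ tend to zero. The mass weighted mean of $\bu^n$ is always $\bar\bU$, and (c) follows. \hfill$\square$

\medskip
The second result concerns round droplets. For them the method makes no error, wherever they sit on the grid and however fast they cross it.

\medskip
\noindent{\bf Theorem 2.} {\it Let $\mathcal B$ be a union of balls $B_k$ with diameters larger than $h$, not necessarily equal. Suppose that the gaps between them, periodic images included, exceed $2\sqrt d\,h$. If $C^0=\Pi\mathcal B$ and $\bu^0$ is a constant $\bU$, then the method has exactly one solution, namely
\[
\Omega^n=\mathcal B+n\tau\bU,\qquad \bu^n=\bU .
\]}

{\it Proof.} Let $\mathcal H_k$ be the union of the closed cells that meet the open ball $B_k$. These sets and their periodic images are disjoint and compact. Any $\Omega$ with $\Pi\Omega=\Pi\mathcal B$ therefore splits into pieces $\Omega\cap\mathcal H_k$, which may be regarded as subsets of $\mathbb R^d$. Their volumes are $|B_k|$ and their perimeters add up. The isoperimetric theorem gives $S(\Omega)\ge S(\mathcal B)$, with equality only if each piece is a translate of $B_k$. In every coordinate direction some grid plane cuts $B_k$. The volume on one side of this plane is fixed by the fractions, and it determines the corresponding coordinate of the center. Hence $\Omega^0=\mathcal B$.

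Let $\bw$ be any solution of (\ref{force}). The choice $\bv=\bw-\bU$ and (\ref{work}) give
\[
\|\bw-\bU\|_0^2+\tau a(\bw,\bw)+\sigma[S(\Omega_\tau)-S(\mathcal B)]=0 .
\]
The flow lifts to a volume preserving diffeomorphism of $\mathbb R^d$. It maps the balls to separated sets of the same volumes, so the bracket is nonnegative. Thus $\bw=\bU$ and $\Omega_\tau=\mathcal B+\tau\bU$. By (\ref{mass}), the unique solution of (\ref{convect}) is $\bu^1=\bU$. The argument now repeats. \hfill$\square$

\medskip
These identities would be of little use if (\ref{least}) distorted other shapes. A minimizer is not required to resemble the true interface, or even to have its topology. Nevertheless it attains the order of parabolic reconstruction \cite{PPIC}, one more than the order quoted for linear segments in Ref.~\cite{ZLS}. Below, $\lesssim$ hides a constant that depends only on the smooth region $\Omega_*$.

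\medskip
\noindent{\bf Theorem 3.} {\it Let $\Omega_*$ have a $C^3$ boundary $\Gamma$, with $\kappa$ the sum of its principal curvatures. Let $\Omega$ be a minimizer in (\ref{least}) for $C=\Pi\Omega_*$. For small $h$, and any $C^3$ vector field $\bv$ with face values $\bv_h$,
\begin{equation}
|\Omega\,\triangle\,\Omega_*|\lesssim h^3,\qquad
\Big|(\bF[\Omega],\bv_h)+\sigma\int_\Gamma\kappa\,\bn\cdot\bv\,dS\Big|
\lesssim\sigma h^2\|\bv\|_{C^3}.
\label{accuracy}
\end{equation}
Moreover $0\le S(\Omega_*)-S_h(C)\lesssim h^4$.}

\medskip
{\it Proof.} Let $r$ be the signed distance to $\Gamma$, negative in $\Omega_*$, and let $\xi=\nabla r$. Put $\psi=1_\Omega-1_{\Omega_*}$ and $m=\int|\psi|$. The function $\psi$ has zero mean in each cell and vanishes in cells that do not meet $\Gamma$. Hence $\psi$ and $\partial\Omega$ are confined to $|r|\le\sqrt d\,h$, where $\xi$ is a $C^2$ unit field. For any field $Y$ that is Lipschitz near $\Gamma$,
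\begin{equation}
\int_{\partial\Omega}Y\cdot\bn\,dS-\int_\Gamma Y\cdot\xi\,dS=\int\psi\,\nabla\cdot Y .
\label{gauss}
\end{equation}
We measure the error in the normal by a quantity borrowed from the relative entropy of Fischer and Hensel \cite{FH},
\[
X=\int_{\partial\Omega}(1-\xi\cdot\bn)\,dS=\frac12\int_{\partial\Omega}|\bn-\xi|^2dS .
\]
Take $Y=\xi$ in (\ref{gauss}) and subtract from $\nabla\cdot\xi$ its mean in each cell. This gives
\begin{equation}
X+[S(\Omega_*)-S(\Omega)]=-\int\psi\,\nabla\cdot\xi\lesssim hm,
\label{X}
\end{equation}
and the bracket is nonnegative by minimality. The choice $Y=|r|\xi$ gives
\begin{equation}
\int_{\partial\Omega}|r|\,dS\le2m+\sqrt d\,hX .
\label{r}
\end{equation}

We next bound $m$ in terms of $X$. Consider a cell that meets $\Gamma$. Name and orient the axes so that $\xi\cdot e_d\ge1/\sqrt d$ at a point of $\Gamma$ in this cell. Let $Z$ be the vertical column of nine cells centered on it, and $Z'$ the base of the column. For small $h$ we have $\xi\cdot e_d\ge\frac12$ in $Z$, and $\Gamma\cap Z$ is a graph $x_d=f(x')$ with $|\nabla f|\le2$ that avoids the two end cells. The function $b(x')=\int\psi\,dx_d$, integrated along $Z$, has zero mean on $Z'$.

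For $i<d$, the field $t_i=e_i+\partial_if(x')\,e_d$ is divergence free and tangent to $\Gamma$. Apply (\ref{gauss}) to $Y=\phi(x')t_i$ with $\phi\in C_c^1(Z')$, cutting $Y$ off inside the end cells, where $\psi=0$. The result is
\[
\int_{Z'}b\,\partial_i\phi\,dx'=\int_{\partial\Omega\cap Z}\phi\;t_i\cdot\bn\,dS .
\]
Since $t_i\cdot\xi$ vanishes on $\Gamma$, we have $|t_i\cdot\bn|\lesssim|\bn-\xi|+|r|$. This bounds the total variation of $b$, and Poincar\'e's inequality on $Z'$ yields
\[
\int_{Z'}|b|\,dx'\lesssim h\int_{\partial\Omega\cap Z}(|\bn-\xi|+|r|)\,dS .
\]

Almost every vertical line in $Z$ starts in $\Omega$, ends outside it, and crosses $\partial\Omega$ finitely often. If it crosses once, then $\psi$ has one sign on it and $\int|\psi|\,dx_d=|b|$. Otherwise it has a crossing with $\bn\cdot e_d<0$. By slicing, the lines of this second kind have measure at most
\[
\int_{\partial\Omega\cap Z}\max(-\bn\cdot e_d,0)\,dS\le\int_{\partial\Omega\cap Z}|\bn-\xi|\,dS,
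\]
and on each of them $\int|\psi|\,dx_d\le9h$. So $\int_Z|\psi|$ obeys the same bound as $\int_{Z'}|b|$.

The columns have bounded overlap. We sum over them and use the Cauchy--Schwarz inequality, $S(\Omega)\le S(\Omega_*)$ and (\ref{r}), which gives
\[
m\lesssim h(\sqrt X+m+hX).
\]
As $X\le2S(\Omega_*)$ and $h$ is small, $m\lesssim h\sqrt X$. With (\ref{X}) this gives $X\lesssim h^4$, $m\lesssim h^3$ and the bound on the perimeter.

For the force, let $\gamma=(\bI-\xi\otimes\xi):\nabla\bv$. On $\partial\Omega$,
\[
|(\bI-\bn\otimes\bn):\nabla\bv-\gamma\,\xi\cdot\bn|\lesssim|\bn-\xi|\,\|\bv\|_{C^1}.
\]
Equation (\ref{gauss}) with $Y=\gamma\xi$ then shows that $\int_{\partial\Omega}(\bI-\bn\otimes\bn):\nabla\bv\,dS$ differs from $\int_\Gamma\gamma\,dS=\int_\Gamma\kappa\,\bn\cdot\bv\,dS$ by $O(\sqrt X+m)\|\bv\|_{C^2}$. Lastly, centered differences are of second order and the splines in (\ref{commute}) reproduce affine functions, so $|\nabla\hat\bv_h-\nabla\bv|\lesssim h^2\|\bv\|_{C^3}$. The estimate follows from (\ref{weakforce}). \hfill$\square$

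\medskip
The minimization (\ref{least}) couples all the cells along the interface. If the energy law is not required, it can be replaced by a local rule. Circles have been fitted to volume fractions before \cite{circles}. We fit a sphere, correct it by a quadratic, and blend the resulting stresses.

Take $h$ as the unit of length and the center of a cell $c$ as the origin. For each oriented axis, called $x_d$, consider the $3^{d-1}$ columns of fifteen cells centered on $c$. Call this stencil {\it usable} if its bottom layer is full and its top layer is empty. Choose a usable stencil, if there is one. Its column sums give the mean heights $H_\alpha$ of the interface, $\alpha\in\{-1,0,1\}^{d-1}$. We write $H[g]$ for the column means of a function $g(x')$, and put
\[
\Lambda H=\Big(H_0,\ \big(\tfrac12(H_{e_i}-H_{-e_i})\big)_{i<d},\ \sum_{i<d}(H_{e_i}-2H_0+H_{-e_i})\Big).
\]
For small $k$, the sphere or plane
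\[
x_d-z-q\cdot x'+\tfrac k2\big(|x'|^2+(x_d-z)^2\big)=0
\]
contains a graph over the stencil which depends smoothly on $(z,q,k)$:
\begin{equation}
g(x')=z+q\cdot x'-\tfrac k2\big(|x'|^2+(q\cdot x')^2\big)+O(k^2).
\label{sphere}
\end{equation}
At $k=0$ we have $\Lambda H[g]=(z,q,0)$, and the $k$-derivative of the last component is $-(d-1+|q|^2)$. By the inverse function theorem and compactness, there is an absolute constant $k_0>0$ such that $(z,q,k)\mapsto\Lambda H[g]$ is one to one for $|z|\le8$, $|q|\le6$, $|k|\le k_0$. We take $k_0$ so small that the last component has modulus at least $|k|/2$ in this range.

Let $g$ be the solution of $\Lambda H[g]=\Lambda H$ in this range, or $g=0$ if there is none. Let $\mathcal QH$ be the quadratic polynomial whose column means best fit $H$ in least squares. The map $\mathcal Q$ is linear and recovers every quadratic from its column means. The patch $\Gamma_c$ is the graph of
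\[
f_c=g+\mathcal Q(H-H[g]).
\]
A mixed cell with no usable stencil takes as its patch the line or plane of the usual piecewise linear construction \cite{ZLS}. Other cells with no usable stencil have no patch.

The {\it local variant} differs from the method above in two ways. First, the liquid in each mixed cell is the part below its patch, shifted along $x_d$ if necessary to match $C_c$. This defines $\Omega^n$. Second, the integral over $\partial\Omega$ in (\ref{stress}) is replaced by $\sum_c\int_{\Gamma_c}\phi_c(\cdots)\,dS$, where the $\phi_c$ are the multilinear hat functions of the cell centers. This force is held fixed during the step, so that (\ref{force}) is a linear Stokes problem with a unique solution.

\medskip
\noindent{\bf Theorem 4.} {\it The local variant satisfies Theorem 1(a) for all data, and its reconstruction and force satisfy (\ref{accuracy}). There is an absolute constant $R_0$ such that the conclusion of Theorem 2 holds for it whenever the radii exceed $R_0h$ and the gaps exceed $16h$.}

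\medskip
{\it Proof.} The set $\Omega^n$ has the right fractions and the force is a discrete divergence, so the proof of Theorem 1(a) is unchanged.

In the other two statements, the interface $\Gamma$ is as close as we wish in $C^1$ to a plane on the scale of a stencil, once $h$ is small or $R_0$ is large. This has two consequences, which we state in grid units. First, in any usable stencil $\Gamma$ separates the top layer from the bottom one. It is therefore a graph $x_d=f(x')$ with $|f|\le13/2$ and $|\nabla f|\le5$, and $H=H[f]$. Second, if $\Gamma$ meets the support $[-1,1]^d$ of $\phi_c$, then the stencil along the axis closest to the outer normal is usable. Indeed the partial slopes are then at most $1+o(1)$, so the heights are at most $1+\frac52(d-1)+o(1)<13/2$ in modulus. Thus every mixed cell has a usable stencil, and the hats of the cells with usable stencils sum to one on $\Gamma$.

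For a union of balls, a stencil meets at most one of them, since its diameter is less than $16h$. For large $R_0$ the true sphere belongs to the allowed range of (\ref{sphere}). Hence $g=f$, the quadratic correction vanishes, and no shift is needed. The reconstructed set is $\mathcal B$ and the force is $\bF[\mathcal B]$, which is a gradient by (\ref{laplace}). So $\bw=\bU$, and the proof ends as for Theorem 2.

For a general $\Gamma$ we have $\nabla^2f=O(h)$ and $\nabla^3f=O(h^2)$ in grid units. The last component of $\Lambda H$ is $O(h)$, so either $g=0$ or $k=O(h)$. In both cases $\nabla^3g=O(h^2)$, by (\ref{sphere}). Since
\[
f-f_c=(f-g)-\mathcal QH[f-g],
\]
Taylor's formula gives $\|f-f_c\|_{C^1}=O(h^2)$. In physical units the error is $O(h^3)$ in position and $O(h^2)$ in slope. The volume below a patch is monotone in the shift, so the shift is at most $\sup|f-f_c|$. There are $O(h^{1-d})$ patches, each of area $O(h^{d-1})$, and the first bound in (\ref{accuracy}) follows. Because $|\nabla\phi_c|\lesssim1/h$, replacing $\Gamma_c$ by $\Gamma$ changes $\int\phi_c(\bI-\bn\otimes\bn):\nabla\bv\,dS$ by $O(h^{d+1})\|\bv\|_{C^2}$. Summing over $c$, and comparing $\nabla\hat\bv_h$ with $\nabla\bv$ as before, gives the second bound. \hfill$\square$

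\medskip
We now return to the method based on (\ref{least}) and apply it to the configuration of Ref.~\cite{ZLS}. A disk of diameter $D$ is at rest in a box of side $5D$, the gas moves at speed $U$, and $\rho_L/\rho_G=10$. Let $M_L$ and $M_G$ be the two masses and $M$ their sum. Let $K^n=\frac12\|\bu^n-\bar\bU\|_n^2$, which differs from the kinetic energy by a constant. We initialize each face with the mass weighted velocity of its two cells. The momentum is then $M_GU$ and the kinetic energy is at most $\frac12M_GU^2$, so $K^0\le M_LM_GU^2/(2M)$. Since $M_G/M=(100-\pi)/(100+9\pi)$,
\[
\varepsilon:=\frac{K^0}{\sigma\pi D}\le\frac{\rho_L}{8\rho_G}\,\frac{M_G}{M}\,We_G\le0.95\,We_G .
\]

Call a fragment a connected component of the union of the closed cells with $C>0$, and let $\theta_k$ be the shares of the liquid held by the fragments at step $n$. Their perimeters add up. On a square torus, a set of area $\mathcal A\le L^2/\pi$ has perimeter at least $2\sqrt{\pi\mathcal A}$ \cite{HHM}. Theorem 1 therefore gives
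\begin{equation}
\frac{K^n}{\sigma\pi D}+\sum_k\sqrt{\theta_k}\le1+\varepsilon
\label{fragments}
\end{equation}
for every $n$, $h$, $\tau$ and pair of viscosities. It follows that $K^n\le K^0$, however large the surface tension. The number of fragments holding a share $\theta$ or more is at most $(1+0.95\,We_G)/\sqrt\theta$. If all shares are at most $\frac12$, the sum in (\ref{fragments}) is at least $\sqrt2$, so for $We_G\le0.43$ one fragment always keeps more than half of the liquid. This value lies far below the Weber numbers at which break up is observed. It is, however, independent of the grid, whereas the transitions found in Ref.~\cite{ZLS} moved with the resolution.

The energy law does not forbid reconnection. Consider in 2D a flat sheet of thickness $\delta<h/\pi$ lying in one row of cells. One disk per cell has the same fractions, and total length $2L\sqrt{\pi\delta/h}<2L$. A set with these fractions that met almost every line across the row would have perimeter at least $2L$. Every minimizer is therefore perforated. The cutoff of order $h$ on which Ref.~\cite{ZLS} relies is still present, but it can now only remove energy.

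In conclusion, conservation of mass and momentum, energy dissipation and exact Laplace equilibrium in any uniformly moving frame are compatible in a sharp interface method that stores only volume fractions and velocities. They hold in two and three dimensions and at any density ratio.

The main limitation is cost. Problem (\ref{least}) is global and not convex, and we give no efficient algorithm for it. Solving it only to within $\eta$ in perimeter, with the correct fractions, preserves the conservation laws and adds at most $\sigma\eta$ to the right side of (\ref{energy}), as (\ref{e1}) shows. The local variant avoids the minimization, but we have no energy law for it. A second limitation is that the theorems assume exact evaluation of the flow map and the integrals, and exact solution of the discrete equations. Finally, the estimates (\ref{accuracy}) concern the reconstruction and the force. They do not assert the convergence of a whole break up sequence as $h\to0$.

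\end{document}
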